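\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\begin{document}

\centerline{\Large \bf Absorption by a D3-brane shell}
\medskip
\centerline{\Large \bf from the lowest resonance to the Higgs scale}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the effect of the branes on the two-point function of planar, strongly coupled ${\cal N}=4$ gauge theory in the vacuum dual to a spherical shell of $D3$-branes. Absorption by the shell was previously known only in order of magnitude, and only below the string scale. In that range we obtain its coefficient and its full string form factor, and deduce the resonance widths. We also show that the shell does not turn opaque at the string scale. Using the eikonal resummation, we find that a closed string of boundary energy $q$ crosses it with probability $e^{-q/2m}$, where $m$ is the Higgs scale. We give the first echo from the flat interior for all $q/m$. At large $q/m$ its amplitude is $(2q/m)^{3/2}e^{-5wq/4m}$, where $w=1+e^{-w}$.
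\end{abstract}

\newpage

The AdS/CFT correspondence \cite{mald,gkp,witten} relates vacua on the Coulomb branch of ${\cal N}=4$ $SU(N)$ gauge theory to spacetimes that contain explicit $D3$-branes. A boundary correlator in such a vacuum depends on what the branes do to a closed string that reaches them. The smeared supergravity solution does not supply this information.

The issue is especially sharp for a spherical shell of branes \cite{klt}, which encloses a region of flat space. In supergravity its two-point function has poles on the real axis however small the shell is \cite{gr,cr}, while for coincident branes there is a cut. Giddings and Ross \cite{gr} pointed out that absorption must enter the transition between the two. By grouping the branes into clusters, they estimated that a shell of proper radius $R$ absorbs a fraction of order $p^8/R^2$ of a wave of proper frequency $p$, in string units. This estimate has no coefficient and is restricted to $p<1$. They expected the shell to become opaque at $p\sim1$, hiding the interior from more energetic probes.

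Subsequent work treated correlators and absorption for two separated stacks of branes \cite{rv,costa}. The shell has recently been revisited as a model of black hole formation \cite{mart} and of flat space holography \cite{jmp}. The latter paper lists its correlators, and the role of absorption, among the problems that remain. As far as we know, the estimate of \cite{gr} has not been improved.

Here we will calculate the absorption in string theory, and follow it through the string scale up to the energy at which the shell does become opaque. The near-horizon metric is
\begin{equation}\label{metric}
ds^2=H^{-1/2}(-dt^2+dx_\parallel^2)+H^{1/2}(dr^2+r^2d\Omega_5^2),\qquad H=\frac{R^4}{\max(r,L)^4},
\end{equation}
with $R^4=\lambda\alpha'^2$ and $\lambda=4\pi gN$. We take $N\to\infty$ first, and then $\lambda$ large. The Higgs scale is $m=L/2\pi\alpha'$, so that the heaviest W boson has mass $2m$. A wave with boundary energy $q$ and no momentum along the branes has proper frequency $p=qR/L$ at the shell. Three dimensionless measures of this energy will appear:
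\begin{equation}\label{scales}
s=pR,\qquad x=\alpha'p^2=\frac{s^2}{\sqrt\lambda},\qquad a=\frac{\alpha'p}{2R}=\frac{s}{2\sqrt\lambda}=\frac{q}{4\pi m}.
\end{equation}
The lowest resonances have $s\sim1$, the string scale is $s\sim\lambda^{1/4}$, and the Higgs scale is $s\sim\lambda^{1/2}$. For the first two regimes our inputs are known disk amplitudes. For the third we also use the eikonal resummation of \cite{acv,ddrv}. Each input is stated where it is needed.

Our probe is the graviton $\phi=h^1{}_2$ polarized along the branes, which obeys the massless scalar wave equation \cite{gkt}. Its $l$th partial wave on $S^5$ is dual to the stress tensor component $T_{12}$ for $l=0$, and to a Kaluza-Klein partner of it otherwise. We hold $l$ fixed and set $\nu=l+2$. With $\phi=e^{-iqt}r^{-2}\chi(\rho)Y_l(\Omega)$ and $\rho=\ln(r/L)$, the wave equation is
\begin{equation}\label{wave}
\chi''+\left(s^2e^{-2|\rho|}-\nu^2\right)\chi=0 .
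\end{equation}
The solutions are Bessel functions of $se^{-|\rho|}$. Regularity selects $J_\nu$ inside the shell. If the solution outside is $N_\nu+C_lJ_\nu$, the two-point function is \cite{gr}
\begin{equation}\label{twopt}
G_l(q)\propto q^{2\nu}\left(\ln q^2+\pi C_l\right),
\end{equation}
up to contact terms, with a normalization independent of $L$. Coincident branes give $C_l=-i$.

Equation (\ref{wave}) is symmetric under $\rho\to-\rho$. As long as $x$ is bounded, the branes modify it only within a few string lengths of $\rho=0$. On that scale the shell is a flat sheet, which has the same symmetry. Its effect is therefore to add phase shifts $\delta_+$ and $\delta_-$ to the even and odd waves. Writing $\tau_\pm=\tan\delta_\pm$, we define these by
\begin{equation}\label{match}
\chi_{\rm even}'(0^+)=-s\,\tau_+\,\chi_{\rm even}(0^+),\qquad
s\,\chi_{\rm odd}(0^+)=\tau_-\,\chi'_{\rm odd}(0^+).
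\end{equation}
Normalize both solutions so that $N_\nu$ has unit coefficient for $\rho>0$. Their average then contains no $N_\nu$ for $\rho<0$, so it is the regular solution, and
\begin{equation}\label{C}
C_l=-\frac12\left[\frac{N_\nu'(s)-\tau_+N_\nu(s)}{J_\nu'(s)-\tau_+J_\nu(s)}
+\frac{N_\nu(s)+\tau_-N_\nu'(s)}{J_\nu(s)+\tau_-J_\nu'(s)}\right].
\end{equation}
Supergravity has $\tau_\pm=0$, with an even tower of poles at the zeros of $J'_\nu$ and an odd tower at the zeros of $J_\nu$. The delta-function potential of strength $\alpha$ used in \cite{gr} is the case $\tau_+=\alpha/2p$, $\tau_-=0$.

The phase shifts can be computed in perturbation theory even though $gN$ is large. Distant branes act only through massless closed strings, and these effects are already summed in (\ref{metric}). What remains involves branes within a few string lengths of one another. The number of branes per unit proper area is $n=N/\pi^3R^5$, so each worldsheet boundary costs a factor
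\begin{equation}\label{count}
g\,n\,\alpha'^{5/2}=\frac{1}{4\pi^4\lambda^{1/4}} .
\end{equation}
Corrections from the variation of the background across a string length are also suppressed by $\sqrt{\alpha'}/R=\lambda^{-1/4}$. At leading order we may thus use flat space amplitudes.

We begin with the absorption for $x<1$. No excited open string can be produced in this range, so the leading process creates two ground state strings, stretched in opposite directions between branes $A$ and $B$. These are W multiplets of proper mass $d_{AB}/2\pi\alpha'$, where $d_{AB}$ is the proper separation. They emerge with velocity
\begin{equation}
\beta_{AB}=\sqrt{1-(d_{AB}/\pi\alpha'p)^2},
\end{equation}
which we set to zero below threshold. At low energy the canonically normalized graviton couples to them through $\sqrt2\,\kappa\,T_{12}$, where $\kappa^2=64\pi^7g^2\alpha'^4=4\pi^5R^8/N^2$.

To sum over the multiplet, regard the two strings as massless states of ten-dimensional super Yang-Mills theory, whose momentum along the line joining the branes supplies the mass. Their momenta are $E(1,\pm e)$, with $E=p/2$ and $e$ a unit vector. Let $\epsilon$ be the symmetric matrix whose only non-zero entries are $\epsilon_{12}=\epsilon_{21}=\frac12$. Up to phases, the matrix elements of $T_{12}$ for two bosons with polarizations $\zeta_{1,2}\perp e$, and for two fermions, are
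\begin{equation}
{\cal M}_B=2E^2\left[(e\epsilon e)\,\zeta_1\cdot\zeta_2+2\,\zeta_1\epsilon\zeta_2\right],\qquad
{\cal M}_F=E\,(\epsilon e)_i\,\bar u\gamma^iv .
\end{equation}
We sum over eight polarizations with the projector $1-ee^T$, and over spins with a sixteen-dimensional trace:
\begin{align}
\sum|{\cal M}_B|^2&=16E^4\left[{\rm tr}\,\epsilon^2-2\,e\epsilon^2e+2(e\epsilon e)^2\right],\nonumber\\
\sum|{\cal M}_F|^2&=32E^4\left[e\epsilon^2e-(e\epsilon e)^2\right].
\end{align}
The total is $16E^4\,{\rm tr}\,\epsilon^2=p^4/2$. It is independent of $e$, and hence of the mass. The phase space for each ordered pair $(A,B)$ is $\beta_{AB}/16\pi$, and the flux factor is $1/2p$. The low energy cross-section is therefore
\begin{equation}\label{sigma}
\sigma_{AB}=\frac{\kappa^2p^3}{32\pi}\,\beta_{AB}.
\end{equation}
For coincident branes this is the result of \cite{kleb,gkt}.

The dependence on $\alpha'$ can be restored exactly. Hashimoto and Klebanov \cite{hk} showed that, on a $Dp$-brane, the disk amplitude for one massless closed string and two massless open strings, bosonic or fermionic, equals its low energy limit multiplied by
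\begin{equation}\label{ff}
{\cal F}(x)=\frac{\Gamma(1-x)}{\Gamma(1-x/2)^2},
\end{equation}
where $x/\alpha'$ is the invariant mass squared of the pair. To apply this to stretched strings, T-dualize the five directions tangent to the shell. The stretched strings become massless strings on a $D8$-brane, with the momenta $E(1,\pm e)$ used above. The graviton has no polarization in these directions, and its momentum along them, of order $l/R$, is negligible, so its vertex operator is unchanged. Every $\sigma_{AB}$ is thus multiplied by the same factor ${\cal F}(x)^2$.

Only pairs with $d_{AB}<\pi\alpha'p\ll R$ contribute, so we can do the sum over $B$ on the tangent plane. The integral of $\sqrt{1-y^2}$ over the unit five-ball is half the volume of the unit six-ball, or $\pi^3/12$. Hence\footnote{Sums over a distribution of W masses were compared with supergravity correlators in \cite{fgpw,bs}. At finite $N$ the terms $A=B$ add $1/N$ to (\ref{frac}). They describe the decay to photons noted in \cite{cr}.}
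\begin{equation}\label{frac}
f\equiv\frac1{N^2}\sum_{A,B}\beta_{AB}=\frac nN\,\frac{\pi^3}{12}\,(\pi\alpha'p)^5=\frac1{12}\left(\frac{\pi s}{\sqrt\lambda}\right)^5 .
\end{equation}
The opacity $P$, defined as the total cross-section divided by the area $\pi^3R^5$, is then
\begin{equation}\label{opacity}
P=\frac{\pi s^3}{8}\,f\,{\cal F}^2=\frac{\pi^6}{96}\,\frac{\alpha'^5p^8}{R^2}\,
\frac{\Gamma(1-\alpha'p^2)^2}{\Gamma(1-\alpha'p^2/2)^4},\qquad \alpha'p^2<1 .
\end{equation}
This confirms the scaling estimated in \cite{gr}, and fixes both the coefficient and the dependence on $\alpha'p^2$. The relative corrections vanish as $\lambda\to\infty$, provided $x$ stays away from $1$.

The production amplitude does not depend on the side from which the graviton arrives, so the odd wave is not absorbed at this order. For the even wave, (\ref{match}) removes a flux $2p\,{\rm Im}\,\tau_+|\phi|^2$, in units where a plane wave carries $p|\phi|^2$. It follows that
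\begin{equation}\label{imtau}
{\rm Im}\,\tau_+=\tfrac12P,\qquad {\rm Im}\,\tau_-=0 .
\end{equation}
This does not require a short wavelength. At fixed $s$ we have $x\to0$, the coupling to $T_{12}$ is local, and the rate depends only on the frequency and on the value of $\phi$ at the branes.

At a zero of $J_\nu'$, Bessel's equation gives $J_\nu''=-(1-\nu^2/s^2)J_\nu$. The poles of (\ref{C}) therefore move by
\begin{equation}\label{shift}
\delta s_{\rm even}=-\frac{\tau_+}{1-\nu^2/s^2},\qquad \delta s_{\rm odd}=-\tau_- .
\end{equation}
The even resonance of mass $M=sL/R^2$ has fractional width
\begin{equation}\label{width}
\frac{\Gamma}{M}=\frac{\pi^6}{96\,\lambda^{5/2}}\,\frac{s^9}{s^2-\nu^2}\,{\cal F}\!\left(\frac{s^2}{\sqrt\lambda}\right)^2,\qquad J_\nu'(s)=0 .
\end{equation}
The lightest one has $\nu=2$ and $s\approx3.054$, giving $\Gamma/M\approx4.3\times10^4\,\lambda^{-5/2}$. The odd resonances are parametrically narrower, even though (\ref{ff}) includes the string-scale thickness of the branes.

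We can check the normalization against the gauge theory. The Bessel Wronskian turns (\ref{C}) into
\begin{equation}
-{\rm Im}\,C_l=\frac{P}{2\pi s\,|J_\nu'-\tau_+J_\nu|^2}.
\end{equation}
For $l=0$ and $s\ll1$ we have $J_2'\approx s/4$, and the right side reduces to $f$. This is the expected ratio of the stress tensor spectral density to its conformal value: the light multiplets, weighted by their velocities, out of a total of $N^2$.

Next we calculate the real parts of the phase shifts, which will also take us past $x=1$. They come from the elastic disk amplitude \cite{kt,ghkm,gm}. For our polarization only the term proportional to ${\rm tr}(\epsilon_1\epsilon_2)$ in its kinematic factor survives (see \cite{hkrev}). For one brane and momentum transfer $k$, the amplitude is
\begin{equation}\label{disk}
{\cal A}=\frac{4\pi^3R^4}{N}\,\frac{p^2}{k^2}\,F\!\left(x,\tfrac14\alpha'k^2\right),\qquad
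F(x,y)=\frac{\Gamma(1-x)\Gamma(1+y)}{\Gamma(1-x+y)} .
\end{equation}
Setting $F=1$ gives $p^2$ times the Fourier transform of that brane's contribution to $H$. This is the Born term of (\ref{wave}), which has already been counted. The remainder, proportional to $F-1$, has no pole at $k=0$ and describes a short-range interaction.

A sheet of such scatterers changes the transmission and reflection amplitudes by $in/2p$ times this remainder, evaluated at $k=0$ and at $k=2p$ respectively:
\begin{equation}\label{tr}
\Delta_t=\frac{ix}{2s}\,\partial_yF(x,0),\qquad \Delta_r=\frac{i}{2s}\left[F(x,x)-1\right].
\end{equation}
Since $2i\delta_\pm=\Delta_t\pm\Delta_r$, we obtain, at any fixed non-integer $x>0$,
\begin{equation}\label{phases}
\delta_\pm=\frac1{4s}\left\{-x\left[\gamma+\psi(1-x)\right]\pm\left(\frac{\pi x}{\sin\pi x}-1\right)\right\}+O(\lambda^{-1/2}).
\end{equation}
Here $\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$. With (\ref{shift}), this gives the leading mass shifts of both towers to all orders in $\alpha'p^2$. For small $x$ the terms displayed become $\pi^2x^2/12s$ and $\zeta(3)x^3/4s$.

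The leading term of (\ref{phases}) is real and of order $\lambda^{-1/4}$. Absorption requires a second boundary, so it remains of order $\lambda^{-1/2}$ above the string scale. The only exceptions lie near the positive integers $x=j$, where a single open string at level $j$ can be produced. There one phase shift behaves as $j/[2s(j-x)]$, namely $\delta_+$ for odd $j$ and $\delta_-$ for even $j$. It is appreciable only for $|x-j|\lesssim\lambda^{-1/4}$. Apart from these narrow lines, the shell is transparent at string energies.

The first line provides an independent test of (\ref{opacity}). Give the level-one string a fractional width $\Gamma_1/M_1$, so that $\tau_+\approx[2s(1-x-i\Gamma_1/M_1)]^{-1}$. Since ${\cal F}\approx1/[\pi(1-x)]$, agreement with (\ref{imtau}) in the wing of the line requires
\begin{equation}\label{g1}
\frac{\Gamma_1}{M_1}=\frac{\pi^4}{96\,\lambda^{1/4}} .
\end{equation}
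This width can also be found by factorizing open string four-point amplitudes. On $N_c$ coincident branes, the spin-two singlet decays to gauge bosons with $\Gamma_1/M_1=(g_{YM}^2/4\pi)N_c/5$ \cite{agt}, where $g_{YM}^2=4\pi g$. The state couples to the stress tensor, so including the whole multiplet multiplies this by the ratio of central charges, $\frac14/\frac1{10}=\frac52$. Replacing $N_c$ by $\sum_B\beta_{AB}=N\pi^5/(12\lambda^{5/4})$ then reproduces (\ref{g1}).

To locate the onset of opacity, take $x\gg1$ in (\ref{tr}). We use $\psi(1-x)=\psi(x)+\pi\cot\pi x$, and expand with $x$ just above the real axis:
\begin{equation}\label{delayed}
\Delta_t\approx\Delta_0-2\pi a\sum_{j\ge1}e^{2\pi ijx},\qquad
\Delta_r\approx2\pi a\sum_{j\ge0}e^{i\pi(2j+1)x},
\end{equation}
where
\begin{equation}\label{prompt}
\Delta_0=-\pi a-ia(\gamma+\ln x).
\end{equation}
The oscillating terms have group delays that are multiples of $d(\pi x)/dp=2\pi\alpha'p$. They represent later re-emission by the long open string into which the graviton was converted; this state was studied in \cite{ddrv2}. The prompt wave is governed by $\Delta_0$, and loses a fraction $2\pi a=q/2m$ of its flux. Attenuation thus becomes strong at the Higgs scale, a factor of order $\lambda^{1/4}$ above the string scale.

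At such energies it is better to describe the correlator by echoes than by poles. For large $s$, the supergravity result is
\begin{equation}\label{echoes}
C_l\approx-\tan2s=-i\left(1-2e^{4is}+2e^{8is}-\cdots\right).
\end{equation}
The first term is the answer for coincident branes. The second comes from a radial null ray that crosses the shell, passes through the center, crosses again, and reaches the boundary at $t=4R^2/L$. It produces a bulk-cone singularity \cite{hlr}. We define ${\cal E}$ to be the factor that multiplies this term when a closed string follows the ray, and we will calculate it for $\lambda\to\infty$ at fixed $a$. Along with absorption we must include tidal excitation, which is known to soften such singularities for black holes \cite{do} and to muffle echoes in microstate geometries \cite{mw}.

At fixed $a$ the transverse size of the string is $\sqrt{\alpha'}$, up to logarithms, so away from the branes only the Penrose limit of the ray matters. Choose the affine parameter $u$ with $|u|=Rr/L$. The proper separation of neighboring radial rays is proportional to $u/\max(R,|u|)$ in the five sphere directions, and to $\max(R,|u|)$ in the three brane directions. Both are piecewise linear. Reading off the jumps in slope gives the geodesic deviation equation
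\begin{equation}\label{dev}
\frac{d^2X_i}{du^2}=-\frac{\eta_i}{R}\left[\delta(u+R)+\delta(u-R)\right]X_i,
\end{equation}
with $\eta_i=+1$ on the sphere and $\eta_i=-1$ along the branes. No component of the five-form survives in this limit, because the ray has no velocity on $S^5$. The string is therefore free except at the two crossings. In light-cone gauge, $u=\alpha'p\,\tau$, its $j$th oscillators have frequency $j/\alpha'p$ with respect to $u$. Its center of mass motion reproduces the supergravity echo, so ${\cal E}$ is the amplitude for it to remain closed and end with its oscillators unexcited.

For the crossings we need the following result of \cite{acv,ddrv}. At high energy, the leading contributions with any number of boundaries sum to the operator
\begin{equation}\label{eik}
\exp\left[\frac{i}{2p}\int_0^{2\pi}\frac{d\sigma}{2\pi}:\!\hat{\cal A}\big(b+X(\sigma)\big)\!:\right].
\end{equation}
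Here $X(\sigma)$ contains the bosonic oscillators, and $\hat{\cal A}(b)$ is the transform to impact parameter of the disk amplitude, summed over the branes, in its Regge form $F\to\Gamma(1+y)(e^{-i\pi}x)^{-y}$. The exponentiation was verified explicitly through the annulus in \cite{ddrv}. Following that work, we take it to hold to all orders.

We apply (\ref{eik}) to the branes in a cap of radius $b_0$ around the crossing point, with $\sqrt{\alpha'\ln x}\ll b_0\ll R$. They change $H$ by a relative amount of order $b_0/R$, so their field is weak and can be superposed on that of the other branes. As before, split $F$ into $F-1$ and $1$. The first part has range $\sqrt{\alpha'\ln x}$. After the sum over the cap it is independent of $X$, and contributes the constant $\Delta_0$ to the exponent. The second part is the supergravity phase of the cap, which is smooth on the scale $b_0$. Its quadratic term in $X$ is the normal-ordered tidal impulse of the cap, and higher terms are suppressed by powers of $\sqrt{\alpha'}/b_0$.

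The remaining branes produce a smooth field with no sources near the crossing. Their tidal matrix is traceless, since its trace is $R_{uu}$, so normal ordering their impulse changes nothing. The two impulses add up to that of the full geometry, (\ref{dev}). One crossing is thus described by
\begin{equation}\label{K}
K=e^{\Delta_0}\exp\left[-\frac{ip}{2R}\sum_{i=1}^8\eta_i\int_0^{2\pi}\frac{d\sigma}{2\pi}:\!X_i^2\!:\right].
\end{equation}
The second factor is unitary. The probability that the string crosses the shell without being absorbed is therefore
\begin{equation}\label{surv}
K^\dagger K=e^{-2\pi a}=e^{-q/2m}.
\end{equation}

The rest is a Gaussian calculation. For each $i$ and $j$ there are two real oscillators. Each contributes $(\alpha'/2j)Q^2$ to the average of $X_i^2$ over $\sigma$, where $Q$ has unit variance in the ground state. With $\xi=j/a$, the corresponding factor in (\ref{K}) is $\exp[-i\eta_i(Q^2-1)/2\xi]$. Its expectation value has modulus $(1+\xi^{-2})^{-1/4}$. Taking the product over oscillators, a graviton enters the flat region unexcited with probability
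\begin{equation}\label{enter}
e^{-2\pi a}\left(\frac{\pi a}{\sinh\pi a}\right)^8 .
\end{equation}
Such products for a single impulse are familiar from \cite{acv,ggm,ddrv}.

For the echo, the two crossings must be treated together, since the second can undo an excitation made by the first. They are separated by $\Delta u=2R$, so $\langle Q(R)Q(-R)\rangle=e^{-i\xi}$. One real oscillator then gives $e^{i\eta/\xi}D_\eta(\xi)^{-1/2}$, where
\begin{equation}\label{D}
D_\eta(\xi)=\det\left[1+\frac{i\eta}{\xi}\begin{pmatrix}1&e^{-i\xi}\\ e^{-i\xi}&1\end{pmatrix}\right]
=\frac{(\xi+i\eta)^2+e^{-2i\xi}}{\xi^2}.
\end{equation}
Collecting all the oscillators, we find
\begin{equation}\label{echo}
{\cal E}=e^{-2\pi a}\,(e^\gamma x)^{-2ia}\prod_{j=1}^\infty\frac{e^{4ia/j}}{D_+(j/a)^5\,D_-(j/a)^3}.
\end{equation}
The product converges because $D_+^5D_-^3=1+4i/\xi+O(\xi^{-2})$. For real $\xi$,
\begin{equation}\label{modD}
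|D_\eta|^2=1+\frac{4(\xi\cos\xi-\eta\sin\xi)^2}{\xi^4}.
\end{equation}
Thus $|{\cal E}|\le e^{-q/2m}$ for all $q/m$, and $|{\cal E}|=1-q/2m+O(q^2/m^2)$ when $q/m$ is small.

The behavior at large $a$ can be found in closed form. We first evaluate $\int_0^\infty\ln|D_\eta|\,d\xi$ by the contour method used for the trace identities of one-dimensional scattering \cite{zf}. The function $D_\eta$ is analytic in the lower half plane, where it equals $1+2i\eta/\xi+O(\xi^{-2})$ at infinity. Its zeros there are at $\xi=-iv$, with ${\rm Re}\,v>0$ and $v-\eta=\pm e^{-v}$. For $\eta=-1$ there are none, since $|v+1|>1>|e^{-v}|$. For $\eta=+1$, the imaginary part of the equation gives $|{\rm Im}\,v|=e^{-{\rm Re}\,v}|\sin{\rm Im}\,v|$, so $v$ is real. The equation $v=1-e^{-v}$ has no positive root. This leaves one simple zero, at $v=w$, where
\begin{equation}\label{w}
w=1+e^{-w}\approx1.278 .
\end{equation}

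We remove this zero by multiplying $D_+$ by $(\xi-iw)/(\xi+iw)$, which has unit modulus on the real axis. The logarithm of the product is analytic in the lower half plane and behaves as $2i(1-w)/\xi$ at infinity. Likewise $\ln D_-$ is analytic there and behaves as $-2i/\xi$; its singularity at $\xi=0$ is integrable. Deform the integrals along the real axis to a large lower semicircle, on which $\int d\xi/\xi=i\pi$. Since $|D_\eta|$ is even, the result is
\begin{equation}\label{ints}
\int_0^\infty\ln|D_+|\,d\xi=\pi(w-1),\qquad \int_0^\infty\ln|D_-|\,d\xi=\pi .
\end{equation}

By (\ref{modD}), the functions $\ln|D_+|$ and $\ln|D_-|-\frac12\ln(1+16/\xi^2)$ are even and vanish at the origin. They extend analytically to a strip about the real axis, in which they fall as $\xi^{-2}$. Poisson summation then shows that their sums over $\xi=j/a$ equal $a$ times their integrals, with exponentially small error. The subtracted term has integral $2\pi$, and its sum is $\frac12\ln[\sinh(4\pi a)/4\pi a]$. Up to exponentially small terms, therefore,
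\begin{equation}
\sum_{j\ge1}\ln|D_+(j/a)|=\pi(w-1)a,\qquad \sum_{j\ge1}\ln|D_-(j/a)|=\pi a-\tfrac12\ln(8\pi a).
\end{equation}
The tidal forces contribute $(5w-2)\pi a$ to the damping exponent of (\ref{echo}), and absorption contributes $2\pi a$. Together they give
\begin{equation}\label{asym}
|{\cal E}|\simeq\left(\frac{2q}{m}\right)^{3/2}\exp\left(-\frac{5w}{4}\,\frac qm\right),\qquad q\gg m,
\end{equation}
where the limit $\lambda\to\infty$ is taken first.

In this limit the Fourier transform of the first echo converges for $|{\rm Im}\,t|<5w/4m$. The bulk-cone singularity is thus replaced by a smooth pulse, with a duration of order $1/m$. The result also shows how the shell comes to resemble the extremal black brane as $L$ decreases at fixed $q$. In supergravity the echo is only postponed, and keeps its full strength. In string theory it disappears exponentially once $L$ falls below $\alpha'q$.

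Some things are left undetermined. We have not found the leading non-zero widths of the odd tower, or the coefficient of the $O(\lambda^{-1/2})$ absorption between the lines at $x>1$. We have also not resummed the delayed re-emission in (\ref{delayed}). At $a\sim1$ the open strings responsible for it are as long as the radius of the shell, and a local calculation does not apply. Equation (\ref{echo}) therefore describes the signal that follows the null ray, and does not give the fine structure of the spectral function at the Higgs scale.

To conclude, the interaction of a closed string with the shell has an expansion in $\lambda^{-1/4}$, and we have used it to calculate what was estimated in \cite{gr}. Below the string scale, W pair production gives the opacity (\ref{opacity}) and the widths (\ref{width}). At the string scale, the two-point function is given by (\ref{C}) with the phase shifts (\ref{phases}), and the shell is transparent except in narrow lines. Given the eikonal resummation, the transition to an absorbing object takes place at the Higgs scale, and is described by (\ref{surv}), (\ref{echo}) and (\ref{asym}). Boundary sources can therefore send gravitons into the flat region with proper energies up to order $R/\alpha'$. In string units this bound grows without limit as $R\to\infty$, so absorption does not prevent the shell from being used to study string physics in flat space.

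\begingroup\raggedright
\endgroup
\end{document}
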